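# Optimal Additive Stretch in Gromov-Hyperbolic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distances in a $\delta$-hyperbolic graph on $n$ vertices agree with those in a tree up to an additive error of $O(\delta\log n)$. The known distance labelings and routing schemes of polylogarithmic size for these graphs have the same error, and so do the known linear-size spanners. The lower bound for labelings, proved by Gavoille and Ly in 2005, is only $\Omega(\log\log n)$.

We close this exponential gap. Every $\delta$-hyperbolic graph has distance labels of $O(\log^2 n)$ bits, a greedy routing scheme with $O(\log^3 n)$ bits per vertex, a spanner with at most $9n$ edges, and a cover by $O(\log^2 n)$ spanning trees, each with additive error $O(\delta\log\log n)$. In all four cases the factor $\log\log n$ is necessary. The routing scheme carries greedy routing along tree-covers in strongly hyperbolic unit disk graphs over to graphs that have no geometric representation.

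## 1 Introduction

Many tasks involving distances are easy when the network is a tree. Exact distances can be read off from short labels, and messages can follow shortest paths using very little memory. It is natural to ask how much of this survives in networks whose metric is only close to that of a tree.

The standard measure of this closeness is due to Gromov [14]. Let $G=(V,E)$ be a connected unweighted graph with $n\ge2$ vertices and distance function $d$. It is *$\delta$-hyperbolic* if, for any four vertices, the two largest of the sums
$$d(x,y)+d(z,p),\qquad d(x,z)+d(y,p),\qquad d(x,p)+d(y,z)$$
differ by at most $2\delta$. We round $\delta$ up to a positive integer, and $\log$ has base $2$. A structure that provides paths or distance estimates has *additive stretch* $\ell$ if, for all $u,v$, the length it provides lies in $[d(u,v),d(u,v)+\ell]$.

Gromov showed that a single tree approximates $d$ up to an additive $O(\delta\log n)$, which is best possible for one tree. Gavoille and Ly [12] obtained labels of $O(\log^2n)$ bits with this error. They also proved that polylogarithmic labels force an error of $\Omega(\log\log n)$, even for constant $\delta$. Chepoi et al. [6] obtained the error $O(\delta\log n)$ for spanners and routing. To our knowledge, the gap has remained open since. We show that the lower bound is the truth.

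**Theorem 1.** *Every $\delta$-hyperbolic graph on $n$ vertices has*

1. *a distance labeling with $O(\log^2n)$ bits per vertex and additive stretch $2\delta\log\log n+O(\delta)$;*
2. *a tree-cover by $O(\log^2n)$ spanning trees with additive stretch $O(\delta\log\log n)$;*
3. *a fixed-port greedy routing scheme with $O(\log^3n)$ bits per vertex and additive stretch $O(\delta\log\log n)$;*
4. *a spanner with at most $9n$ edges and additive stretch $4\delta\log\log n+O(\delta)$.*

*Each stretch is optimal up to a constant factor, even if the size may grow by a polylogarithmic factor. For items 1 and 2 this holds for all $8\le\delta\le\sqrt n$. For items 3 and 4 it holds for every constant $\delta\ge6$.*

To see where the second logarithm comes from, consider a path of $k$ unit steps in the hyperbolic plane that stays outside a disk of radius $r$ around the origin. It spans an angle of $O(ke^{-r})$. A single step spans the same angle after moving inward by $O(\log k)$. Hence a *multiplicative* error of $k$ in the angle costs only an *additive* $O(\log k)$ in the distance. Tools for general metrics achieve $k=O(\log n)$ with polylogarithmic space. We therefore apply them to angles instead of distances.

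**Related Concepts.** Our greedy routing scheme builds on the work of Bläsius, Friedrich, Katzmann, and Stephan [1] on strongly hyperbolic unit disk graphs. They route greedily along a cover by trees, whose roots they select from the center outward. Their analysis rests on the fact that the angle spanned by an edge decays exponentially with its radius. A packing argument on the circle then shows that each vertex lies in few trees.

A $\delta$-hyperbolic graph has no angles and obeys no packing bound. We use a similar exponential decay as the *definition* of the cost of an edge, and we keep each vertex in few trees by the sampling of Thorup and Zwick [20]. Exponential rescalings of this kind are classical in geometry, where they go back to Floyd [10] and to Bonk, Heinonen, and Koskela [2].

Better guarantees are known under additional assumptions. Krauthgamer and Lee [15] study hyperbolic spaces that are locally doubling, and Park and Vigneron [17] achieve constant additive error in hyperbolic space of fixed dimension. We assume nothing about the local structure of the graph.

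**Contribution.** We first show that cheapest paths with respect to the angular cost have few edges (Section 2). From this we derive covers by subtrees of $G$ with additive stretch $O(\delta\log(2k))$ in which every vertex lies in $O(n^{1/k}\log n)$ trees, together with labelings, routing schemes, and spanners with the same trade-off (Section 3). Finally, we adapt the construction of Gavoille and Ly to obtain lower bounds for all four problems (Section 4).

## 2 Hyperbolic Graphs

We fix an arbitrary vertex $O$, the *pole*, and a breadth-first search tree $B$ rooted at $O$. The *radius* of a vertex is $r(v)=d(O,v)$. The *ray* $P_v$ is the path from $v$ to $O$ in $B$. For an integer $0\le h\le r(v)$, we write $v[h]$ for the vertex of radius $h$ on $P_v$.

The *Gromov product* is $(x|y)_p=\frac12\big(d(x,p)+d(y,p)-d(x,y)\big)$, which is a multiple of $1/2$. Rearranging the four-point condition gives
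$$(x|y)_p\ \ge\ \min\{(x|z)_p,(z|y)_p\}-\delta. \tag{1}$$
We abbreviate $(x|y)=(x|y)_O$ and note that $0\le(x|y)\le\min\{r(x),r(y)\}$. By definition,
$$d(x,y)=r(x)+r(y)-2(x|y)\qquad\text{and}\qquad d(x,y)=(z|y)_x+(z|x)_y. \tag{2}$$

### 2.1 Rays

We need two standard facts [14]. The first says that long chains lose only logarithmically in (1).

**Lemma 2.** *For vertices $x_0,\dots,x_m$ with $m\ge1$, we have $(x_0|x_m)\ge\min_i(x_{i-1}|x_i)-\delta\lceil\log m\rceil$.*

*Proof.* The case $m=1$ is trivial. Otherwise, apply (1) with $z=x_{\lceil m/2\rceil}$ and use induction on both halves. ∎

The second says that two rays stay close up to the radius given by their product.

**Corollary 3.** *For every integer $0\le h\le(u|v)$, we have $d(u[h],v[h])\le4\delta$.*

*Proof.* Consecutive vertices in the sequence $u[h],u,v,v[h]$ have product at least $h$. Lemma 2 gives $(u[h]\,|\,v[h])\ge h-2\delta$, and the claim follows from (2). ∎

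For $h=\lfloor(u|v)\rfloor$, we fix a shortest path between $u[h]$ and $v[h]$ and call it the *bridge* of $u$ and $v$. It has at most $4\delta$ edges.

### 2.2 Angular Cost

Let
$$D=256\delta\qquad\text{and}\qquad\lambda(h)=(1-1/D)^h\quad\text{for }h\in\mathbb Z.$$
The *cost* of an edge $\{x,y\}$ is $\lambda(\min\{r(x),r(y)\})$, and the cost of a path is the sum over its edges. We write $f(x,X)$ for the cost of a *cheapest* path from $x$ to a vertex or vertex set $X$, with $f(x,\emptyset)=\infty$. Then $f$ is a metric on $V$. The words *length* and *shortest* always refer to the number of edges.

For $h'\le h$, the geometric series gives
$$\sum_{i=h'}^{h-1}\lambda(i)=D\big(\lambda(h')-\lambda(h)\big). \tag{3}$$
In particular, following a ray outward from radius $h'$ costs less than $D\lambda(h')$, no matter how far we go.

Costs change slowly at the scale of $\delta$. Cheapest paths are therefore almost shortest paths at this scale.

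**Lemma 4.** *Let $\ell\le16\delta$ be a positive integer. If a cheapest path from $x$ to a set $X$ has at least $\ell$ edges, then $d(x,X)\ge7\ell/8$.*

*Proof.* We may assume that $d(x,X)\le16\delta$. The first $\ell$ edges of the cheapest path cost at least $\ell\,\lambda(r(x)+16\delta)$. A shortest path from $x$ to $X$ costs at most $d(x,X)\,\lambda(r(x)-16\delta)$. By Bernoulli's inequality,
$$d(x,X)\ge\ell(1-1/D)^{32\delta}\ge\ell(1-32\delta/D)=7\ell/8.\qquad∎$$

Hyperbolicity turns this local statement into a global one. We show that a cheapest path to a ray moves inward at a steady rate until it is about to arrive. Since moving inward raises the cost exponentially, the number of edges is logarithmic in the cost. The argument is a version of Gromov's local-to-global principle [14].

**Lemma 5.** *Let $a,w\in V$ and $K\ge1$ with $f(a,P_w)\le(K-1)D\lambda(r(a))$. Then every cheapest path from $a$ to $P_w$ has at most $3D\log K+46\delta$ edges.*

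*Proof.* Let $\pi$ be such a path, let $y\in P_w$ be its last vertex, and let $h'$ be the smallest radius on $\pi$. For every $h'\le i<r(a)$, the path contains an edge between the radii $i$ and $i+1$. By (3), it costs at least $D(\lambda(h')-\lambda(r(a)))$. Thus $\lambda(h')\le K\lambda(r(a))$. Using $1-1/D\le e^{-1/D}$, we get
$$r(a)-h'\le D\ln K\le D\log K. \tag{4}$$

Now traverse $\pi$ backward from $y$. Let $x_0=y,x_1,\dots,x_m$ be the vertices reached after $0,8\delta,16\delta,\dots$ edges, so that fewer than $8\delta$ edges remain between $x_m$ and $a$. If $m<2$, the claim is trivial. Subpaths of $\pi$ are cheapest paths between their endpoints, so Lemma 4 yields
$$7\delta\le d(x_{i-1},x_i)\le8\delta\qquad\text{and}\qquad d(x_{i-1},x_{i+1})\ge14\delta.$$
It follows that $(x_{i-1}|x_{i+1})_{x_i}\le\delta$. By (1), every vertex $z$ satisfies
$$\min\{(z|x_{i-1})_{x_i},\ (z|x_{i+1})_{x_i}\}\le2\delta\qquad\text{for }0<i<m. \tag{5}$$

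We first apply this with $z=y$ to show that
$$(y|x_{i-1})_{x_i}\ge5\delta\qquad\text{for }1\le i\le m. \tag{6}$$
For $i=1$, the left side equals $d(x_1,y)\ge7\delta$. If (6) holds for some $i<m$, then (5) gives $(y|x_{i+1})_{x_i}\le2\delta$. By (2), we obtain $(y|x_i)_{x_{i+1}}\ge7\delta-2\delta$, which completes the induction.

Next, let $2\le i<m$. The part of $\pi$ from $x_i$ to $y$ is a cheapest path from $x_i$ to $P_w$ and has at least $16\delta$ edges. Hence $d(x_i,P_w)\ge14\delta$ by Lemma 4. On the other hand, $P_y\subseteq P_w$, so we can reach $P_w$ from $x_i$ by following its ray and then the bridge of $x_i$ and $y$. With (2), this gives
$$14\delta\le r(x_i)-\lfloor(x_i|y)\rfloor+4\delta\le(O|y)_{x_i}+5\delta.$$
So $(O|y)_{x_i}\ge9\delta$. Together with (6) and (1), we get $(O|x_{i-1})_{x_i}\ge4\delta$. Now (5) with $z=O$ shows that $(O|x_{i+1})_{x_i}\le2\delta$, and therefore
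$$r(x_{i+1})=r(x_i)+d(x_i,x_{i+1})-2(O|x_{i+1})_{x_i}\ge r(x_i)+3\delta.$$

Summing over $i$ gives $3\delta(m-2)\le r(x_m)-r(x_2)\le r(a)+8\delta-h'$. The length of $\pi$ is thus less than
$$8\delta(m+1)\le\tfrac83\big(r(a)-h'+8\delta\big)+24\delta\le3\big(r(a)-h'\big)+46\delta.$$
The claim follows from (4). ∎

## 3 Labeling and Routing

We consider four ways to represent distances compactly.

- A *distance labeling* assigns a bit string to every vertex such that an estimate of $d(u,v)$ can be computed from the labels of $u$ and $v$ alone.
- A *tree-cover* is a collection of trees that are subgraphs of $G$. For $u,v$ it provides the smallest distance in a tree containing both. Its *overlap* is the largest number of trees that share a vertex.
- A *routing scheme* lets each vertex choose an outgoing edge, identified by a port number, from its own stored information and the label of the target. Its size is the number of bits per vertex, including the label. It is *fixed-port* if it works for arbitrary port numbers in $\{1,\dots,n\}$. It is *greedy* if every step decreases a distance estimate computed from the labels.
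- A *spanner* is a spanning subgraph of $G$, which provides its own distances.

Throughout this section, $k$ is an integer with $1\le k\le\lceil\log n\rceil$.

### 3.1 A Brief History of Additive Stretch

**General and Restricted Graphs.** In general graphs, about $n^{1/k}$ bits per vertex allow for labelings and routing with *multiplicative* stretch $O(k)$ [19, 20]. See [8] for recent progress on covers by spanning trees. Planar and string graph metrics can be covered by a constant number of trees, not necessarily subgraphs, with an error that includes a small fraction of the distance [4, 5]. Purely additive stretch $2$ is possible with $\tilde O(\sqrt n)$ spanning trees in graphs that exclude a fixed induced minor [9].

**Hyperbolic Graphs.** The following table compares our results with the best earlier bounds known to us. The bound of Dragan and Abu-Ata [7] is stated for graphs of bounded tree-breadth, a parameter that is $O(\delta\log n)$ in $\delta$-hyperbolic graphs.

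| Structure | Earlier size | Earlier stretch | Our size for stretch $O(\delta\log\log n)$ |
|---|---|---|---|
| Labels [6, 12] | $O(\log^2n)$ bits | $O(\delta\log n)$ | $O(\log^2n)$ bits |
| Routing [6] | $O(\delta\log^2n)$ bits | $O(\delta\log n)$ | $O(\delta\log^2n)$ or $O(\log^3n)$ bits |
| Spanner [6] | $O(\delta n)$ edges | $O(\delta\log n)$ | $9n$ edges |
| Spanning trees [7] | $O(\log n)$ trees | $O(\delta\log^2n)$ | $O(\log^2n)$ trees |

For constant $\delta$ the label size cannot be reduced either, since $\Omega(\log^2n)$ bits are needed even for much larger additive stretch [12].

### 3.2 A Tree-Cover Scheme

Two vertices at small angular cost can have very different radii, so a detour through a single root may be long. We therefore grow each tree around a whole ray.

For $A\subseteq V$, let $P_A$ be the union of the rays of all vertices in $A$. For $w\in V$, we define the *cluster*
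$$C(w,A)=\{x\in V: f(x,P_w)<f(x,P_A)\}.$$
Its *spine* is $S=P_w\cap C(w,A)=P_w\setminus P_A$.

**Lemma 6.** *Let $C=C(w,A)$ be non-empty. Every cheapest path from a vertex of $C$ to $P_w$ lies in $C$, and the spine is a non-empty subpath of $P_w$.*

*Proof.* If $z$ lies on a cheapest path from $x\in C$ to $P_w$, then
$$f(z,P_w)=f(x,P_w)-f(x,z)<f(x,P_A)-f(x,z)\le f(z,P_A).$$
So the path lies in $C$ and ends in the spine. The spine is a subpath because $P_A$ is closed under taking parents in $B$. ∎

The *tree of $C$* consists of the spine and a breadth-first search forest of $G[C]$ that is grown from all spine vertices simultaneously. By Lemma 6, it spans $C$. Note that costs decide which vertices belong to the cluster, while lengths decide how they are connected.

It remains to select the clusters. We want every vertex to lie well inside some cluster, measured at the angular scale of its own radius. Let $\sigma(a)=2D\lambda(r(a))$. We say that $C(w,A)$ *pads* $a$ if
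$$f(a,P_w)\le2(k-1)\sigma(a)\qquad\text{and}\qquad f(a,P_A)>f(a,P_w)+2\sigma(a).$$
The next two lemmas do not use hyperbolicity. The first uses the hierarchy of Thorup and Zwick [20].

**Lemma 7.** *There is a collection of clusters such that every vertex is padded by one of them and contained in $O(n^{1/k}\log n)$ of them.*

*Proof.* Let $A_0=V$ and $A_k=\emptyset$. For $0<i<k$, obtain $A_i$ by keeping each element of $A_{i-1}$ independently with probability $n^{-1/k}$. We select the non-empty clusters $C(w,A_{i+1})$ with $0\le i<k$ and $w\in A_i$.

For a vertex $a$, let $f_i=f(a,P_{A_i})$. Then $f_0=0$ and $f_k=\infty$. Take the smallest $i$ with $f_{i+1}>f_i+2\sigma(a)$. By minimality, $f_i\le2i\sigma(a)$. If $w\in A_i$ satisfies $f(a,P_w)=f_i$, then $C(w,A_{i+1})$ pads $a$.

To count the clusters containing a vertex $x$, consider $i=0,\dots,k-2$ in turn. Go through $A_i$ in order of increasing $f(x,P_w)$ and reveal whether $w\in A_{i+1}$, stopping at the first success. Only the failures can have $x\in C(w,A_{i+1})$. Over all levels, these are independent trials with at most $k-1$ successes.

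Let $M=\lceil32n^{1/k}\log n\rceil$. If there are more than $M$ failures, then the first $M$ trials contain fewer than $k$ successes. By a Chernoff bound, this has probability at most $n^{-4}$. The last level contributes at most $|A_{k-1}|$ clusters, and by Markov's inequality this is at most $4n^{1/k}$ with probability at least $3/4$. A union bound over all $x$ shows that the construction succeeds with probability at least $1/2$. ∎

To obtain few *spanning* trees, we need to group the clusters into families of disjoint ones. For this we sample at all densities, as in Bourgain's embedding [3].

**Lemma 8.** *There are $O(n^{1/k}\log^2n)$ families, each consisting of pairwise disjoint clusters, such that every vertex is padded by a cluster in one of the families.*

*Proof.* For any $A\subseteq V$, the clusters $C(w,A\setminus\{w\})$ with $w\in A$ are pairwise disjoint. For each $p\in\{2^{-1},\dots,2^{-\lceil\log n\rceil-1}\}$, we draw $\lceil16n^{1/k}\ln n\rceil$ independent sets $A$, each containing every vertex independently with probability $p$.

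Fix a vertex $a$ and let $W_j=\{w:f(a,P_w)\le2j\sigma(a)\}$. Since $a\in W_0$ and $|W_k|\le n$, there is a $j<k$ with $|W_{j+1}|\le n^{1/k}|W_j|$. One of the densities satisfies $1/4<p|W_{j+1}|\le1/2$. For this density, the probability that $A\cap W_{j+1}$ consists of a single vertex $w$, and that $w\in W_j$, is at least
$$|W_j|\,p\,(1-p|W_{j+1}|)\ge n^{-1/k}/8.$$
In this case $C(w,A\setminus\{w\})$ pads $a$. Hence $a$ remains unpadded with probability at most $n^{-2}$, and all vertices are padded with probability at least $1/2$. ∎

### 3.3 Performance on Hyperbolic Graphs

We now show that the trees of the selected clusters approximate all distances. We do not try to optimize the constant.

**Theorem 9.** *Every $\delta$-hyperbolic graph has a tree-cover with overlap $O(n^{1/k}\log n)$ and a tree-cover by $O(n^{1/k}\log^2n)$ spanning trees, both with additive stretch $3200\,\delta\log(4k)$. They can be computed in expected polynomial time.*

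Given $u$ and $v$, we consider a cluster that pads an endpoint of their bridge. The two conditions in the definition of padding play different roles. The second ensures that the cluster contains the bridge and both rays from the bridge outward. The first, together with Lemma 5, ensures that the spine is only a few edges away.

**Lemma 10.** *Let $u,v\in V$ and $h=\lfloor(u|v)\rfloor$. If $C=C(w,A)$ pads $a=u[h]$, then the tree $T$ of $C$ contains $u$ and $v$, and $d_T(u,v)\le d(u,v)+3200\,\delta\log(4k)$.*

*Proof.* Let $Y$ be the set of vertices within distance $4\delta$ of some $u[i]$ or $v[i]$ with $i\ge h$. We first show that $Y\subseteq C$.

Every $z\in Y$ can be reached from $a$ by possibly crossing the bridge of $u$ and $v$, following a ray outward, and taking at most $4\delta$ further edges. By (3),
$$f(a,z)\le D\lambda(h)+8\delta\,\lambda(h-4\delta)\le(D+16\delta)\lambda(h)\le\sigma(a).$$
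Since $C$ pads $a$, we obtain
$$f(z,P_w)\le f(a,P_w)+\sigma(a)<f(a,P_A)-\sigma(a)\le f(z,P_A),$$
so $z\in C$. In particular, $T$ contains $u$ and $v$.

For $z\in C$, let $e(z)$ be the distance from $z$ to the spine in $G[C]$. It equals the distance from $z$ to the spine in $T$. Let $L=3D\log(4k)+50\delta$. Padding gives $f(a,P_w)\le4(k-1)D\lambda(h)$. By Lemma 5 with $K=4k$ and by Lemma 6, we have $e(a)\le L-4\delta$. The bridge lies in $Y$, so also $e(v[h])\le L$.

Now fix $x\in\{u,v\}$, and let $y_x$ be the spine vertex closest to $x$ in $T$. We claim that
$$e(x)\le r(x)-h+L\qquad\text{and}\qquad e(x)\le r(x)-(x|y_x)+L. \tag{7}$$
The first bound holds because the ray from $x$ to $x[h]$ lies in $Y$. If $(x|y_x)\le h$, it implies the second. Otherwise, let $p=\lfloor(x|y_x)\rfloor\ge h$. Follow the ray from $x$ to $x[p]$ and then the bridge to $y_x[p]$. This walk lies in $Y\subseteq C$ and ends on $P_w$, hence in the spine. Its length is at most $r(x)-p+4\delta\le r(x)-(x|y_x)+L$, which proves (7).

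Next we use (7) to locate $y_x$ on the spine. Since $e(x)\ge d(x,y_x)\ge r(x)-r(y_x)$, the first bound gives
$$e(x)+h-r(y_x)\le2e(x)-r(x)+h\le r(x)-h+2L.$$
Since $e(x)\ge d(x,y_x)=r(x)+r(y_x)-2(x|y_x)$, the second bound gives
$$e(x)+r(y_x)-h\le2e(x)-r(x)+2(x|y_x)-h\le r(x)-h+2L.$$
Together, $e(x)+|r(y_x)-h|\le r(x)-h+2L$.

The spine is part of a ray, so it connects $y_u$ and $y_v$ by a path of length $|r(y_u)-r(y_v)|$. Consequently,
$$\begin{aligned}d_T(u,v)&\le e(u)+|r(y_u)-r(y_v)|+e(v)\\&\le r(u)+r(v)-2h+4L\\&\le d(u,v)+1+4L.\end{aligned}$$
Finally, $1+4L\le3072\,\delta\log(4k)+201\delta\le3200\,\delta\log(4k)$. ∎

*Proof of Theorem 9.* For the first cover, take the trees of the clusters from Lemma 7. For the second, the trees of each family from Lemma 8 form a forest, which we extend to a spanning tree of $G$. In both cases every vertex is padded, so Lemma 10 applies to every pair.

All costs are rational numbers with polynomially many bits. Both random constructions succeed with probability at least $1/2$, and success can be checked in polynomial time. ∎

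Bläsius et al. [1, Section 3.2] prove that a tree-cover with overlap $t$ and additive stretch $\ell$ yields a greedy routing scheme that always delivers, has additive stretch $\ell$, uses $O(t(\log^2n+\log t))$ bits per vertex, and takes $O(t)$ time per decision. Their scheme works for any assignment of ports and needs no header besides the label of the target. We obtain the following.

**Corollary 11.** *Every $\delta$-hyperbolic graph has a fixed-port greedy routing scheme with additive stretch $O(\delta\log(2k))$ that stores $O(n^{1/k}\log^3n)$ bits per vertex and takes $O(n^{1/k}\log n)$ time per decision.*

### 3.4 Shorter Labels and Sparser Subgraphs

Lemma 5 was needed to keep the connecting paths inside clusters of small overlap. When these paths may overlap freely, simpler arguments give small constants. For labels, we use two known results.

- **Frink [11].** Let $q\ge0$ be symmetric, vanish exactly on the diagonal, and satisfy $q(x,y)\le2\max\{q(x,z),q(z,y)\}$. Then there is a metric $\mu$ with $q/4\le\mu\le q$.
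- **Thorup and Zwick [20].** For every metric $\mu$ on $n$ points, there are sets $Z(x)$ of size $O(n^{1/k}\log n)$ such that any $u\ne v$ have a common $w\in Z(u)\cap Z(v)$ with $\mu(u,w)+\mu(w,v)\le(2k-1)\mu(u,v)$.

**Theorem 12.** *Every $\delta$-hyperbolic graph has a distance labeling with $O(n^{1/k}\log^2n)$ bits per vertex and additive stretch $2\delta\log k+9\delta$. If we may choose the port numbers and use a rewritable header of $O(\delta\log n)$ bits, it also has a routing scheme with $O(\delta n^{1/k}\log^2n)$ bits per vertex and additive stretch $2\delta\log k+15\delta$.*

*Proof.* Let $q(x,y)=2^{-(x|y)/\delta}$ for $x\ne y$, and $q(x,x)=0$. By (1), Frink's result applies. Take the sets $Z(x)$ for the resulting metric. For $u\ne v$, some $w\in Z(u)\cap Z(v)$ has $q(u,w),q(v,w)\le8k\,q(u,v)$. Hence
$$\min\{(u|w),(v|w)\}\ge(u|v)-\delta\log(8k). \tag{8}$$
This also holds if $w\in\{u,v\}$, because then $(w|w)=r(w)\ge(u|v)$.

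The label of $x$ contains its identifier, $\delta$, $r(x)$, and the pairs $(w,\lfloor(x|w)\rfloor)$ for $w\in Z(x)$. Given the labels of $u\ne v$, choose the common $w$ that maximizes $p=\min\{p_u,p_v\}$, where $p_x=\lfloor(x|w)\rfloor$. By (1), (2), and (8),
$$d(u,v)-2\delta\le r(u)+r(v)-2p\le d(u,v)+2\delta\log(8k)+1.$$
We report $r(u)+r(v)-2p+2\delta$, which has the claimed stretch.

For routing, we use that messages can be routed along $B$ with $O(\log n)$-bit addresses when we may choose the ports [19]. Each vertex $x$ adds its address to its label. For each $w\in Z(x)$, it also adds the addresses of the two ends of the bridge of $x$ and $w$, and the ports along this bridge in both directions.

The source $u$ chooses $w$ as above and writes the following route into the header, along with a counter for the progress. The message moves in $B$ to $u[p_u]$, crosses the bridge to $w[p_u]$, moves in $B$ to $w[p_v]$, crosses the bridge to $v[p_v]$, and moves in $B$ to $v$. The route has length at most $r(u)+r(v)-2p+8\delta$. ∎

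For spanners, we add bridges to $B$. Each of them may take $4\delta$ edges, so we only use a $1/\delta$ fraction of the vertices as portals. Among these we carve balls, following Peleg and Schäffer [18].

**Theorem 13.** *Every $\delta$-hyperbolic graph has a spanner with at most $n+4n^{1+1/k}$ edges and additive stretch $4\delta\lceil\log k\rceil+22\delta$.*

*Proof.* A *portal* is a vertex whose radius is a multiple of $\delta$ and that has a descendant $\delta$ levels below it in $B$. Choosing a path to one such descendant for each portal gives edge-disjoint paths. So there are at most $n/\delta$ portals. We form an auxiliary graph in which two portals are adjacent if they have the same radius and distance at most $4\delta$ in $G$.

The spanner starts as $B$. While portals remain, pick one, say $c$, and let $U_j$ be the ball of radius $j$ around $c$ in the remaining auxiliary graph. There is a $j<k$ with $|U_{j+1}|\le n^{1/k}|U_j|$. We add the bridge of $c$ and $x$ for every $x\in U_{j+1}$, and we delete $U_j$. In total, this adds at most $n^{1+1/k}/\delta$ bridges, which proves the bound on the number of edges.

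Let $a$ and $b$ be adjacent portals of radius $h$. When the first of them is deleted, both belong to the current set $U_{j+1}$. Adjacent portals of radius $h$ have product at least $h-2\delta$. By Lemma 2 and (2), we get $d(c,a)\le4\delta+2\delta\lceil\log k\rceil$. The rays of $c$ and $a$ and their bridge connect the two vertices by a walk of length at most $d(c,a)+4\delta+1$. The same holds for $b$. Thus $a$ and $b$ have distance at most $18\delta+4\delta\lceil\log k\rceil$ in the spanner.

Now let $u,v\in V$. If $(u|v)<\delta$, the walk in $B$ via $O$ has length less than $d(u,v)+2\delta$. Otherwise, let $h\ge0$ be the multiple of $\delta$ with $(u|v)-2\delta<h\le(u|v)-\delta$. Then $u[h]$ and $v[h]$ are portals, and by Corollary 3 they are equal or adjacent. The paths in $B$ from $u$ and $v$ to these portals have total length $r(u)+r(v)-2h<d(u,v)+4\delta$. Adding the distance between the portals yields the claim. ∎

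## 4 Lower Bounds

It remains to show that the logarithmic dependence on $k$ cannot be avoided. We use the idea of Gavoille and Ly [12], who build a pyramid over a graph of large girth. We give the full argument, since we also need it for large $\delta$, for routing, and for spanners.

For all $k\ge3$ and $m\ge2$, there is a graph with $m$ vertices, at least $m^{1+1/k}/9$ edges, and no cycle of length at most $k$ [16, Section 15.3].

**Theorem 14.** *Let $k\ge4$ be a power of $4$, let $m\ge2$, and let $N=m(\log k+1)$.*

1. *For every integer $t\ge1$, a distance labeling for $8t$-hyperbolic graphs with at most $tN^2$ vertices and additive stretch less than $t\log k$ needs labels of at least $m^{1/k}/9-1$ bits.*
2. *A fixed-port routing scheme for $6$-hyperbolic graphs with $N$ vertices and additive stretch less than $\log k$ needs at least $m^{1/k}/(9(\log k+1))-1$ bits at some vertex.*
3. *There is a $6$-hyperbolic graph with $N$ vertices in which every spanner with additive stretch less than $\frac12\log k$ has at least $m^{1+1/k}/(9\sqrt k)$ edges.*

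*Proof.* Let $H$ be a graph as above. For a spanning subgraph $H'$ of $H$, consider the metric $\mu=\min\{d_{H'},k\}$. The *pyramid* $\Pi(H')$ has the vertices $(x,i)$ for $x\in V(H)$ and $0\le i\le\log k$. Vertical edges join $(x,i)$ and $(x,i+1)$. Horizontal edges join $(x,i)$ and $(y,i)$ whenever $0<\mu(x,y)\le2^i$.

We first estimate its distances. For $a=(x,i)$ and $b=(y,j)$, let
$$M(a,b)=\max\{\mu(x,y),2^i,2^j\}\qquad\text{and}\qquad\Phi(a,b)=2\log M(a,b)-i-j.$$
Climbing to level $\lceil\log M(a,b)\rceil$, taking at most one horizontal edge, and descending shows that $d(a,b)\le\Phi(a,b)+3$. Conversely, a path with highest level $h$ and $c$ horizontal edges has length at least $2h-i-j+c$, and it certifies that $M(a,b)\le\max\{1,c\}2^h$. Since $2\log\max\{1,c\}\le c+1$, we get
$$\Phi(a,b)-1\le d(a,b)\le\Phi(a,b)+3. \tag{9}$$

Next we bound the hyperbolicity. We have $M(a,b)\le2\max\{M(a,z),M(z,b)\}$ for all $z$. Consider four vertices $a,b,z,p$. By symmetry, assume that $M(a,z)$ is the smallest of $M(a,z)$, $M(a,p)$, $M(b,z)$, and $M(b,p)$. Then $M(a,b)\le2M(b,z)$ and $M(z,p)\le2M(a,p)$. Hence
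$$\Phi(a,b)+\Phi(z,p)\le\Phi(b,z)+\Phi(a,p)+4.$$
By (9), each of the three distance sums exceeds the larger of the other two by at most $12$. So $\Pi(H')$ is $6$-hyperbolic.

Replacing each edge by a path of length $t$ gives a graph with at most $tN^2$ vertices. Moving four of its vertices to nearest original vertices changes each distance sum by at most $2t$. This graph is therefore $8t$-hyperbolic.

*Labels.* Let $\{x,y\}$ be an edge of $H$. If it belongs to $H'$, then $(x,0)$ and $(y,0)$ have distance $1$ in $\Pi(H')$. Otherwise $\mu(x,y)=k$, and by (9) their distance is at least $2\log k-1\ge1+\log k$. Subdivision multiplies both values by $t$. A labeling as in item 1 distinguishes the two cases, so the labels of the $m$ vertices $(x,0)$ determine $H'$. If all labels have at most $\beta$ bits, then $2^{(\beta+1)m}\ge2^{|E(H)|}$. This proves item 1.

*Routing.* In $\Pi(H')$, name every port after the vertex that it leads to. The strings stored at all $N$ vertices then determine every route. As before, the lengths of these routes determine $H'$. If each string has at most $\beta$ bits, then $(\beta+1)N\ge|E(H)|$, which proves item 2.

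*Spanners.* Let $s=\frac12\log k$ and consider a spanner of $\Pi(H)$ with additive stretch less than $s$. To each of its horizontal edges on a level at most $s$, assign a corresponding path in $H$ with at most $2^s=\sqrt k$ edges.

For an edge $\{x,y\}$ of $H$, the spanner contains a path of length at most $s$ from $(x,0)$ to $(y,0)$. This path stays on levels at most $s$. The paths assigned to its horizontal edges form a walk from $x$ to $y$ in $H$ of length at most $s2^s<k$. Since $H$ has no cycle of length at most $k$, the walk uses $\{x,y\}$. So the assigned paths cover $E(H)$, and there are at least $|E(H)|/\sqrt k$ of them. ∎

*Proof of Theorem 1.* For the upper bounds, set $k=\lceil\log n\rceil$, so that $n^{1/k}\le2$. The four items follow from Theorem 12, Theorem 9, Corollary 11, and Theorem 13, respectively.

For the lower bounds, apply Theorem 14 with a power of four $k=\Theta(\sqrt{\log m})$. Then $\log k=\Theta(\log\log m)$, while $m^{1/k}=2^{\Theta(\sqrt{\log m})}$ exceeds every power of $\log m$. This gives the claims for routing and spanners.

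For labels, take $m=\lfloor n^{1/5}\rfloor$ and $t=\lfloor\delta/8\rfloor$. Since $\delta\le\sqrt n$, we have $tN^2\le n$ for large $n$. Attaching leaves, which preserves hyperbolicity, brings the number of vertices to exactly $n$. Hence polylogarithmic labels require additive stretch $\Omega(\delta\log\log n)$.

Finally, trees have exact distance labels of $O(\log^2n)$ bits [13]. A tree-cover with polylogarithmic overlap thus yields polylogarithmic labels with the same stretch, and so it obeys the same lower bound. ∎
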